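\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\ALCI}{\mathcal{ALCI}}
\newcommand{\ALCH}{\mathcal{ALCH}}
\newcommand{\ALCHI}{\mathcal{ALCHI}}
\newcommand{\ALCO}{\mathcal{ALCO}}
\newcommand{\ALCQ}{\mathcal{ALCQ}}
\newcommand{\On}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\FG}{\mathbb{F}}
\newcommand{\Sup}{\mathrm{Sup}}
\newcommand{\Hist}{\mathit{Hist}}
\newcommand{\Root}{\mathit{Root}}
\newcommand{\Leaf}{\mathit{Leaf}}
\newcommand{\Dn}{\mathit{Down}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\tin}{\mathit{in}}
\newcommand{\tout}{\mathit{out}}
\newcommand{\bigand}{\mathop{\mbox{\Large$\sqcap$}}}
\newcommand{\bigor}{\mathop{\mbox{\Large$\sqcup$}}}

\begin{document}

\title{The Size of Interpolants in Description Logics with Role Inclusions}
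\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how large interpolants must be in two description logics that lack the Craig interpolation property. Under $\ALCH$ ontologies, every interpolant for an entailment can have doubly exponential role depth and triply exponential length. This proves a conjecture of Jung, Ko{\l}odziejski, and Wolter, and shows that their construction is optimal. With inverse roles, both quantities rise by exactly one further exponential, although deciding whether an interpolant exists becomes no harder. We also obtain lower bounds for explicit definitions, nominals, counting, and the guarded fragment.
\end{abstract}

\section{Introduction}

\emph{Interpolants} are formulae that explain an entailment in a restricted vocabulary. In description logic they serve as explicit definitions of concepts, as rewritings of queries, and as separating concepts in learning \cite{tCFS,AJMOW,JKW}. The basic logic $\ALC$, which is multi-modal logic with global axioms, has the Craig interpolation property, and its explicit definitions have doubly exponential length in the worst case \cite{tCFS}. The property is lost when one adds role inclusions, giving $\ALCH$, or nominals, giving $\ALCO$. An entailment may then have no interpolant, and when it has one, the usual extraction from a proof does not apply.

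In \cite{AJMOW}, Artale et al.\ showed that the existence of interpolants is \textsc{2ExpTime}-complete for these logics, with or without inverse roles, and asked about the size of interpolants and definitions. Jung, Ko{\l}odziejski, and Wolter \cite{JKW} gave the first elementary constructions. Under an $\ALCH$ ontology, they produce an interpolant with doubly exponentially many distinct subconcepts, and hence of triply exponential length. They conjectured that doubly exponential role depth can be forced, which would make their construction optimal. The best lower bounds that we know of are the ones inherited from $\ALC$, and these are one exponential lower. For $\ALCHI$, the extension of $\ALCH$ with inverse roles, we know of no earlier elementary upper bound.

In this paper we prove the conjecture, together with a matching triply exponential lower bound on length. We then settle the case of $\ALCHI$, where the answer is different. There, the role depth and the number of subconcepts are triply exponential in the worst case, and the length is quadruply exponential. We prove both the upper and the lower bounds. In particular, one can decide in doubly exponential time that an $\ALCHI$ entailment has an interpolant, but one cannot always write an interpolant down in that time, even with shared subconcepts.

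\paragraph{From Monitors to Interpolants:}
Our method comes from the study of monitor determinization by Aceto et al.\ \cite{AAFIK}. They observe that a term is at least as large as the number of \emph{simple traces} that it must follow, that is, traces read without using recursion. To force many of them, they start from Chrobak's unary languages \cite{Chrobak}, where counters with small moduli run in parallel and agree only after a least common multiple of steps. A second letter then turns one long trace into exponentially many.

Monitors do not appear in our problem, but the same mechanism does. The algorithms of \cite{AJMOW,JKW} are subset constructions on types, and an interpolant is a term without recursion. A role inclusion lets us run exponentially many counters along one path, and a second role makes this path branch. Inverse roles add a new effect. The counters now bound the height of a binary tree, and the interpolant must follow a tour of that entire tree, with a separate trace for each possible shape.

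\paragraph{Overview:}
Section~\ref{sec:background} fixes the terminology and recalls earlier results. Section~\ref{sec:construct} constructs interpolants for $\ALCHI$. Section~\ref{sec:bounds} proves the lower bounds for $\ALCH$ and $\ALCHI$, and it can be read independently of Section~\ref{sec:construct}. Section~\ref{sec:other} carries these bounds over to other logics and to definitions. Section~\ref{sec:conclusions} collects the results and lists what is still open.

\section{Background}
\label{sec:background}

We recall the notions that we need and refer to \cite{BHLS} for an introduction to description logic.

\subsection{Basic Definitions: Concepts, Ontologies, and Interpolants}

\subsubsection{The Logic}
A \emph{role} is a role name $r$ or its inverse $r^-$, where $(r^-)^-=r$. The \emph{concepts} of $\ALCI$ are given by
\[ C,D ::= \top \mid A \mid \neg C \mid C\sqcap D \mid \exists\rho.C , \]
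where $A$ is a concept name and $\rho$ is a role. An $\ALC$ concept uses no inverses. We use $\bot$, $\sqcup$, $\leftrightarrow$, and $\forall\rho.C$ as the usual abbreviations.

An \emph{interpretation} $\I$ has a nonempty set of points. It assigns a set of points to each concept name and a set of edges to each role name. The $r^-$-edges are the reversed $r$-edges, and $\exists\rho.C$ holds at $d$ if some $\rho$-edge leads from $d$ to a point where $C$ holds. We write $d\in C$ when the interpretation is clear.

An $\ALCHI$ \emph{ontology} $\On$ is a finite set of concept inclusions $C\sqsubseteq D$ and role inclusions $\rho\sqsubseteq\rho'$. An $\ALCH$ ontology uses no inverses. A \emph{model} of $\On$ is an interpretation in which all these inclusions hold, and $\On\models\alpha$ means that $\alpha$ holds in all models of $\On$. We write $C\equiv D$ for a pair of opposite inclusions.

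\subsubsection{Interpolants}
A \emph{signature} $\Sigma$ is a set of concept and role names. A $\Sigma$-role is a role name in $\Sigma$ or its inverse.

\begin{definition}
An \emph{interpolant} for an instance $(\On,C,D,\Sigma)$ is a concept $E$ over $\Sigma$ with $\On\models C\sqsubseteq E$ and $\On\models E\sqsubseteq\neg D$. An \emph{explicit definition} of a concept name $A$ is an interpolant for $(\On,A,\neg A,\Sigma)$.
\end{definition}

Thus $E$ interpolates the entailment $\On\models C\sqsubseteq\neg D$. For $\ALCHI$ instances $E$ is an $\ALCI$ concept, and for instances without inverses it is an $\ALC$ concept.

\begin{example}[a fork]\label{ex:fork}
Let $\On=\{f\sqsubseteq s_0,\ f\sqsubseteq s_1\}$, let $C=\exists f.\top$, and let $D=\forall s_0.P\sqcap\forall s_1.\neg P$. For $\Sigma=\{s_0,s_1,P\}$, the concept $\exists s_0.\neg P\sqcup\exists s_1.P$ is an interpolant. It has to split into cases, because no concept over $\Sigma$ can say that the two roles lead to the same point.
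\end{example}

\subsection{Previous Results}

A \emph{two-way $\Sigma$-bisimulation} between two interpretations is a relation between their points with two properties. Related points satisfy the same concept names in $\Sigma$. For every $\Sigma$-role $\sigma$, each $\sigma$-successor of either point is related to some $\sigma$-successor of the other. A \emph{one-way} bisimulation requires the second property only for role names. These relations preserve $\ALCI$ and $\ALC$ concepts over $\Sigma$, respectively. The next criterion is standard, and it holds even if $\On$, $C$, and $D$ are arbitrary first-order formulae.

\begin{lemma}[see \cite{AJMOW,JKW}]\label{lem:criterion}
An instance has an $\ALCI$ (resp.\ $\ALC$) interpolant if and only if there are no two-way (resp.\ one-way) $\Sigma$-bisimilar points $d\in C$ and $e\in D$ in models of $\On$.
\end{lemma}
\begin{proof}
An interpolant would distinguish such points. If there is no interpolant, two uses of compactness give points $d\in C$ and $e\in D$, in models of $\On$, that satisfy the same concepts over $\Sigma$. In $\omega$-saturated elementary extensions, satisfying the same concepts over $\Sigma$ is a bisimulation.
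\qed\end{proof}

The logic $\ALCQ$ extends $\ALC$ with number restrictions, such as $(\le 1\,s.\top)$, which allows at most one $s$-successor.

\begin{theorem}[\cite{JKW}]\label{thm:jkw}
Suppose that an instance has an $\ALC$ interpolant. If the ontology is in $\ALCH$, one can construct an interpolant, represented as a directed acyclic graph, in doubly exponential time. If the ontology is in $\ALCQ$, there is an interpolant of triply exponential length.
\end{theorem}

A triply exponential lower bound is known for \emph{uniform} interpolants of $\ALC$ ontologies \cite{LW}. These must capture all consequences over $\Sigma$, and the bound does not transfer to interpolants for one entailment.

\subsection{Size Measures and Conventions}

The \emph{length} of a concept is the number of nodes in its syntax tree. Its \emph{DAG size} is the number of its distinct subconcepts, and its \emph{role depth} is the nesting depth of $\exists$. The role depth is at most the DAG size, and a concept of DAG size $k$ has length less than $2^k$. The size of an instance is the total length of $\On$, $C$, and $D$, so the inputs in our lower bounds use no sharing. We put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

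We assume that every symbol of $\Sigma$ occurs in $\On$, $C$, or $D$. Other symbols can be made empty in any model, so an interpolant does not need them.

\section{Constructing Interpolants with Inverse Roles}
\label{sec:construct}

We fix an $\ALCHI$ instance $(\On,C,D,\Sigma)$ of size $m$. We first recall the subset construction that decides whether it has an interpolant. We then define concepts that approximate this construction, and we show that the approximation is accurate enough after triply exponentially many steps.

\subsection{Types and Mosaics}

The \emph{type} of a point in a model of $\On$ is the set of subconcepts of $\On$, $C$, and $D$ that hold there. Let $p\le 2^m$ be the number of types. We may assume $p\ge1$. We write $t\leadsto_\rho t'$ if some model of $\On$ has a $\rho$-edge from a point of type $t$ to a point of type $t'$. Let $\Sup(\rho)$ be the set of $\Sigma$-roles $\sigma$ with $\On\models\rho\sqsubseteq\sigma$. We call $t'$ a \emph{witness} for $\exists\rho.X\in t$ if $X\in t'$ and $t\leadsto_\rho t'$.

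A \emph{mosaic} is a nonempty set of types that agree on the concept names in $\Sigma$. For mosaics $T,T'$, we write $T\leadsto_\sigma T'$ if every $t\in T$ has some $t'\in T'$ with $t\leadsto_\sigma t'$, and every $t'\in T'$ has some $t\in T$ with $t\leadsto_\sigma t'$.

\begin{definition}
Let $\M_0$ be the set of all mosaics. A mosaic $T\in\M_j$ belongs to $\M_{j+1}$ if, for all $t\in T$ and all $\exists\rho.X\in t$, some $T'\in\M_j$ contains a witness for $\exists\rho.X\in t$ and satisfies $T\leadsto_\sigma T'$ for every $\sigma\in\Sup(\rho)$. We put $\M=\M_{2^p}$.
\end{definition}

There are fewer than $2^p$ mosaics, so $\M_{2^p+1}=\M$. This elimination procedure and the next lemma are, in essence, from \cite{AJMOW}.

\begin{lemma}\label{lem:mosaics}
If a mosaic in $\M$ has a type that contains $C$ and a type that contains $D$, then there is no interpolant.
\end{lemma}
\begin{proof}
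Take as points the pairs $(t,T)$ with $t\in T\in\M$. A concept name holds at $(t,T)$ if it belongs to $t$. There is a $\rho$-edge from $(t,T)$ to $(t',T')$ if $t\leadsto_\rho t'$ and $T\leadsto_\sigma T'$ for all $\sigma\in\Sup(\rho)$. This condition is symmetric under taking inverses, so it defines an interpretation. If $\rho\sqsubseteq\rho'$ is in $\On$, then $t\leadsto_\rho t'$ implies $t\leadsto_{\rho'}t'$, and $\Sup(\rho')\subseteq\Sup(\rho)$. So the role inclusions hold.

By induction, a subconcept of the instance holds at $(t,T)$ if and only if it belongs to $t$. For $\exists\rho.X$, one direction follows from the definition of $\leadsto_\rho$ on types, and the other from $\M_{2^p+1}=\M$. Hence we have a model of $\On$.

Relate two points if they have the same mosaic. Suppose that a $\Sigma$-role $\sigma$ leads from $(t,T)$ to $(t',T')$, and let $u\in T$. As $\sigma\in\Sup(\sigma)$, some $u'\in T'$ has $u\leadsto_\sigma u'$, and then $\sigma$ leads from $(u,T)$ to $(u',T')$. So the relation is a two-way $\Sigma$-bisimulation, and Lemma~\ref{lem:criterion} applies.
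\qed\end{proof}

\subsection{Profiles and Their Histories}

Like the polyadic separators of \cite{JKW}, our construction assigns to each type a consequence over $\Sigma$. The difficulty with inverse roles is that $T\leadsto_\sigma T'$ constrains both mosaics, so we need approximations that are stable at both ends of an edge. We therefore record when each approximation changes.

We define concepts $S_k(t)$ by induction on $k$. The \emph{$k$-profile} of a point $x$ is $\pi_k(x)=\{t\mid x\in S_k(t)\}$. A \emph{$k$-history} is a sequence $h=(h_0\supseteq\dots\supseteq h_k)$ of sets of types, so there are $(k+2)^p$ of them. The concept
\[ \Hist(h)=\bigand_{j\le k}\Big(\bigand_{t\in h_j}S_j(t)\ \sqcap\bigand_{t\notin h_j}\neg S_j(t)\Big) \]
says that $\pi_j(x)=h_j$ for all $j\le k$. Let $S_0(t)$ be the conjunction of the concept names in $\Sigma\cap t$ and the negations of the other concept names in $\Sigma$. Let
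\begin{align*}
S_{k+1}(t)=S_k(t)\ &\sqcap\ \bigand_{\sigma}\ \forall\sigma.\bigor_{t\leadsto_\sigma t'}S_k(t')\\
&\sqcap\bigand_{\exists\rho.X\in t}\ \bigor_{h}\ \bigand_{\sigma\in\Sup(\rho)}\exists\sigma.\Hist(h).
\end{align*}
In the first line, $\sigma$ ranges over all $\Sigma$-roles. In the second, $h$ ranges over the $k$-histories for which $h_k$ contains a witness for $\exists\rho.X\in t$. Clearly $\pi_{k+1}(x)\subseteq\pi_k(x)$, so every point has a $k$-history.

\begin{lemma}\label{lem:sound}
In a model of $\On$, the type of a point belongs to each of its profiles.
\end{lemma}
\begin{proof}
We use induction on $k$, and the case $k=0$ is clear. Let $x$ have type $t$. Each $\sigma$-successor of $x$ has a type $t'$ with $t\leadsto_\sigma t'$ and satisfies $S_k(t')$. For $\exists\rho.X\in t$, let $y\in X$ be a $\rho$-successor of $x$, and let $h$ be its $k$-history. The type of $y$ is a witness and belongs to $h_k$. Moreover, $y$ is a $\sigma$-successor of $x$ for all $\sigma\in\Sup(\rho)$. Hence $x\in S_{k+1}(t)$.
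\qed\end{proof}

The profiles of a point in a model of $\On$ thus form a decreasing sequence of nonempty sets, which takes at most $p$ values. We now show that a value that lasts long enough survives the elimination. Let $\ell_j=(2p)^j$.

\begin{lemma}\label{lem:stable}
Let $x$ be a point in a model of $\On$. If $\pi_k(x)=T$ for all $k\in[c,c+\ell_j]$, then $T\in\M_j$.
\end{lemma}
\begin{proof}
We use induction on $j$. The set $T$ is a mosaic by Lemma~\ref{lem:sound} and the definition of $S_0$, which settles $j=0$. Assume the hypothesis for $j+1$. Then $T\in\M_j$. Let $\exists\rho.X\in t\in T$, and put $k=c+\ell_{j+1}-1$.

Since $x\in S_{k+1}(t)$, there is a $k$-history $h$ such that $h_k$ contains a witness $t'$ and, for each $\sigma\in\Sup(\rho)$, the point $x$ has a $\sigma$-successor $y_\sigma$ with history $h$. If $\Sup(\rho)$ is empty, we replace $h$ by the $k$-history of any point of type $t'$. In both cases, $h$ is the history of a point in a model of $\On$, and $t'\in h_k$.

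The sequence $h_c,\dots,h_k$ has $2p\ell_j$ terms and at most $p$ values. So it has a constant value $T'$ on an interval $[c',c'+\ell_j]$. By the inductive hypothesis $T'\in\M_j$, and we have $t'\in h_k\subseteq T'$.

Let $\sigma\in\Sup(\rho)$. At both indices $c'$ and $c'+1$, the profile of $x$ is $T$ and the profile of $y_\sigma$ is $T'$. For $u\in T$, the conjunct $\forall\sigma$ of $S_{c'+1}(u)$ at $x$ gives some $u'\in\pi_{c'}(y_\sigma)=T'$ with $u\leadsto_\sigma u'$. For $u'\in T'$, the conjunct $\forall\sigma^-$ of $S_{c'+1}(u')$ at $y_\sigma$ gives some $u\in T$ with $u\leadsto_\sigma u'$. Thus $T\leadsto_\sigma T'$, and so $T\in\M_{j+1}$.
\qed\end{proof}

\begin{theorem}\label{thm:upper}
If an $\ALCHI$ instance of size $m$ has an interpolant, then it has one of DAG size $\exp_3(O(m))$ and length $\exp_4(O(m))$. Its DAG can be constructed in time $\exp_3(O(m))$.
\end{theorem}
\begin{proof}
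Let $K=2p\,\ell_{2^p}$, and let $E$ be the disjunction of the concepts $S_K(t)$ with $C\in t$. By Lemma~\ref{lem:sound}, $\On\models C\sqsubseteq E$. Suppose that $x\in E\sqcap D$ in some model of $\On$. Then $\pi_K(x)$ has a type that contains $C$, and it has the type of $x$, which contains $D$. The sequence $\pi_0(x),\dots,\pi_K(x)$ takes some value $T\supseteq\pi_K(x)$ at more than $\ell_{2^p}$ consecutive indices. By Lemma~\ref{lem:stable}, $T\in\M$, and then Lemma~\ref{lem:mosaics} says that there is no interpolant. So, if there is an interpolant, $E$ is one.

The DAG size of $E$ is polynomial in $m$, $K$, and $(K+2)^p$. As $K=(2p)^{2^p+1}$ and $p\le2^m$, it is $\exp_3(O(m))$. The types, the relations $\leadsto_\rho$, and the sets $\Sup(\rho)$ are found by exponentially many satisfiability tests, each taking exponential time \cite{Tobies}.
\qed\end{proof}

Three exponentials may look like a weakness of the proof, since there are only doubly exponentially many mosaics. The next section shows that all three are needed.

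\section{Bounds for the Size of Interpolants}
\label{sec:bounds}

We first give a way to count the traces of a concept. We then build the parallel counters, and we use them once without inverse roles and once with them.

\subsection{Traces of Concepts}

Let $\FG$ be the free group over the role names in $\Sigma$, where we read $r^-$ as $r^{-1}$. The length of an element of $\FG$ is the length of its reduced word.

\begin{definition}
Let $E$ be an $\ALCI$ concept over $\Sigma$. The \emph{trace} of an occurrence of a subconcept in $E$ is the product in $\FG$ of the roles of the quantifiers above it, starting from the outermost one. An interpretation is \emph{graded} if each point has a grade in $\FG$, such that for each role name $r\in\Sigma$, every $r$-edge leads from a point of some grade $g$ to a point of grade $gr$.
\end{definition}

The following lemma plays the part of the simple-trace lemma of \cite{AAFIK}. Related counts of modal paths are used in \cite{tCFS,FHIK}.

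\begin{lemma}\label{lem:trace}
Let $\J$ and $\J'$ be graded interpretations with the same points, grades, and $\Sigma$-edges. Suppose that they agree on the concept names in $\Sigma$ at all points whose grade is outside a set $U\subseteq\FG$. If $E$ holds at a point of grade $1$ in exactly one of them, then some occurrence of a concept name in $E$ has its trace in $U$.
\end{lemma}
\begin{proof}
Suppose that no such occurrence exists. We claim that an occurrence with trace $g$ has the same truth value in $\J$ and $\J'$ at each point of grade $g$. For concept names this is the assumption, and the Boolean cases are immediate. For $\exists\rho.X$, the point has the same $\rho$-successors in both interpretations. They have grade $g\rho$, which is the trace of $X$. The claim for $E$ itself is a contradiction.
\qed\end{proof}

Graded interpretations come from the usual covering construction. The \emph{cover} $\hat\I$ of $\I$ has the points $(d,g)$, where $d$ is a point of $\I$ and $g\in\FG$ is the grade. A concept name in $\Sigma$ holds at $(d,g)$ if it holds at $d$. For $r\in\Sigma$, each $r$-edge $(d,d')$ gives the $r$-edges from $(d,g)$ to $(d',gr)$. All other symbols are empty. The projection $(d,g)\mapsto d$ is a two-way $\Sigma$-bisimulation.

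\begin{definition}
A set $U\subseteq\FG$ is \emph{critical} for $(\On,C,D,\Sigma)$ if there are models $\I,\J$ of $\On$ and a point $d$ such that $d\in C$ in $\I$ and $(d,1)\in D$ in $\J$, where $\J$ is obtained from $\hat\I$ by changing symbols outside $\Sigma$, and by changing concept names in $\Sigma$ at points with grades in $U$.
\end{definition}

\begin{corollary}\label{cor:critical}
If an instance has $k$ pairwise disjoint critical sets, then every $\ALCI$ interpolant has length at least $k$. If all elements of some critical set have length at least $\ell$, then every $\ALCI$ interpolant has role depth at least $\ell$.
\end{corollary}
\begin{proof}
An interpolant holds at $d$ in $\I$, and hence at $(d,1)$ in $\hat\I$. It fails at $(d,1)$ in $\J$. By Lemma~\ref{lem:trace}, every critical set contains the trace of one of its leaves. Each leaf has just one trace, whose length is at most the role depth.
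\qed\end{proof}

\subsection{Counters in Parallel}

From now on, let $n\ge2$, $N=2^n$, and
\[ L=\mathrm{lcm}(1,\dots,N). \]
It is known that $L\ge2^{N-1}$ \cite{Farhi}, so $L$ is doubly exponential in $n$. For $0\le k\le L-2$, we fix a number $\lambda(k)\in\{0,\dots,N-1\}$ such that $\lambda(k)+1$ does not divide $k+1$. It exists because $0<k+1<L$.

We repeat the fork of Example~\ref{ex:fork} $n$ times, using the ontology
\[ \Hn=\{f\sqsubseteq s_0,\ f\sqsubseteq s_1\}\cup\{H_{j-1}\sqsubseteq\exists f.H_j\mid 1\le j\le n\}. \]
The use of such forks to obtain exponentially many bisimilar points is from the hardness proofs in \cite{AJMOW}. For $0\le i<N$, let $s(i)=s_{i_1}\cdots s_{i_n}$, where $i_j$ is the $j$-th least significant bit of $i$. For concept names $X_1,\dots,X_n$ and a point $e$, let $X(e)$ be the number whose $j$-th least significant bit is $1$ exactly when $e\in X_j$. We write $X^1$ for $X$ and $X^0$ for $\neg X$.

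Let $\Gamma$ be a set of two role names, different from $f$, $s_0$, and $s_1$. The ontology $\Tn(\Gamma)$ starts a counter modulo $i+1$ at the end of each path labelled $s(i)$, and it runs this counter along $\Gamma$-edges. It has the following axioms, for $c\in\{0,1\}$, $r\in\Gamma$, and $1\le j\le n$, where the names $G_j$ exist only for $1\le j<n$ and axioms that mention nonexistent names are omitted.
\begin{align}
&F_{j-1}\sqsubseteq\forall s_c.(F_j\sqcap M_j^c) \label{t1}\\
&F_j\sqsubseteq G_j,\qquad G_j\sqsubseteq G_{j-1},\qquad G_j\sqcap M_j^c\sqsubseteq\forall s_0.M_j^c\sqcap\forall s_1.M_j^c \label{t2}\\
&F_n\sqsubseteq V\sqcap\neg Z_1\sqcap\dots\sqcap\neg Z_n \label{t3}\\
&\begin{aligned}
&W\equiv\textstyle\bigand_j(Z_j\leftrightarrow M_j),\qquad Q_1\equiv\top,\qquad Q_j\equiv Q_{j-1}\sqcap Z_{j-1},\\
&Y_j\equiv\neg W\sqcap\neg(Z_j\leftrightarrow Q_j)
\end{aligned} \label{t4}\\
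&V\sqsubseteq\forall r.V,\qquad V\sqcap M_j^c\sqsubseteq\forall r.M_j^c,\qquad V\sqcap Y_j^c\sqsubseteq\forall r.Z_j^c \label{t5}\\
&V\sqcap W\sqsubseteq\neg\textstyle\bigand_j(P_j\leftrightarrow M_j) \label{t6}
\end{align}
Its size is $O(n)$. Of its concept names, only $P_1,\dots,P_n$ will be in $\Sigma$. The axioms \eqref{t4} merely define $W$, $Q_j$, and $Y_j$, and we always interpret these names accordingly. If $Z(e)\le M(e)$, then $Y(e)=(Z(e)+1)\bmod(M(e)+1)$. All the other axioms hold when $F_j$, $G_j$, and $V$ are empty.

\begin{definition}
A point $e$ is \emph{compliant} if $P(e')\ne i$ whenever a path labelled $s(i)v$ leads from $e$ to $e'$, where $v\in\Gamma^*$ and $i+1$ divides $|v|+1$.
\end{definition}

\begin{lemma}\label{lem:counters}
In a model of $\Tn(\Gamma)$, every point in $F_0$ is compliant. Conversely, let $e$ be a compliant point of grade $1$ in a graded interpretation, where $s_0,s_1\in\Sigma$ and $\Gamma\subseteq\Sigma$. Then the concept names other than the $P_j$ can be interpreted so that $\Tn(\Gamma)$ holds, $F_0=\{e\}$, and $F_n$ consists of the endpoints of the paths from $e$ labelled by the words $s(i)$.
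\end{lemma}
\begin{proof}
By \eqref{t1} and \eqref{t2}, a path labelled $s(i)$ from a point in $F_0$ ends in $F_n$ with $M=i$. By \eqref{t3}--\eqref{t5}, after a further word $v\in\Gamma^*$ we are in $V$, with $M=i$ and $Z=|v|\bmod(i+1)$. If $i+1$ divides $|v|+1$, then $W$ holds, and \eqref{t6} gives $P\ne i$.

For the converse, consider the paths from $e$ whose labels are prefixes of words $s(i)v$ with $v\in\Gamma^*$. The grade of an endpoint determines the label. Put the endpoint in $F_j$ if the label lies in $\{s_0,s_1\}^j$, and put it in $M_j$ if the $j$-th letter of the label is $s_1$. If the label is $s(i)v$, put the endpoint in $V$ and give it the value $Z=|v|\bmod(i+1)$. Let $G_j=F_j\cup\dots\cup F_{n-1}$. Then \eqref{t1}--\eqref{t5} hold by construction, and \eqref{t6} holds because $e$ is compliant.
\qed\end{proof}

\begin{lemma}\label{lem:bounded}
Let $\Sigma$ contain $s_0$, $s_1$, $\Gamma$, and the $P_j$. Let $d\in H_0$ in a model of $\Hn$ be one-way $\Sigma$-bisimilar to $e\in F_0$ in a model of $\Tn(\Gamma)$. Let $d_n$ be reached from $d$ by $n$ $f$-edges. Then no $\Gamma$-path of length $L-1$ starts at $d_n$.
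\end{lemma}
\begin{proof}
Suppose that such a path has label $v$ and ends at $d'$, and let $i=P(d')$. Every $f$-edge is both an $s_0$-edge and an $s_1$-edge, so a path labelled $s(i)v$ leads from $d$ to $d'$. By bisimilarity, a path with the same label leads from $e$ to a point with $P=i$. But $i+1$ divides $L=|v|+1$, which contradicts Lemma~\ref{lem:counters}.
\qed\end{proof}

\begin{example}
For $n=2$, the counters have moduli $1,2,3,4$, and $L=12$. At each of the depths $0,\dots,10$ below $d_2$, some value of $P$ is acceptable to all four counters. At depth $11$, each counter forbids a different value, and none is left.
\end{example}

\subsection{Lower Bound for Role Inclusions}

We let one side of the entailment ask for an infinite path, with a free choice between two roles at every step.

\begin{theorem}\label{thm:alch}
For every $n\ge2$, there is an $\ALCH$ instance of size $O(n)$ that has an $\ALC$ interpolant, such that every interpolant, even in $\ALCI$, has role depth at least $L$ and length at least $2^{L-1}$. Here $L\ge2^{2^n-1}$.
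\end{theorem}
\begin{proof}
Take $C=H_0$, $D=F_0$, $\Sigma=\{s_0,s_1,a,b,P_1,\dots,P_n\}$, and
\[ \On=\Hn\cup\{H_n\sqsubseteq\exists a.H_n\sqcup\exists b.H_n\}\cup\Tn(\{a,b\}). \]
From a point in $H_0$, a chain of $n$ $f$-edges leads to a point in $H_n$, where an infinite $\{a,b\}$-path starts. By Lemmata~\ref{lem:bounded} and~\ref{lem:criterion}, there is an $\ALC$ interpolant.

For $w\in\{a,b\}^{L-1}$, let
\[ U_w=\{s(i)\,w\,a^q\mid 0\le i<N,\ q\ge0\}. \]
These $2^{L-1}$ sets are pairwise disjoint, and their elements have length at least $L$. By Corollary~\ref{cor:critical}, it remains to show that they are critical.

The interpretation $\I_w$ has a chain $d_0,\dots,d_n$, whose edges belong to $f$, $s_0$, and $s_1$. It continues with an infinite path $d_n=c_0,c_1,c_2,\dots$ labelled $wa^\omega$. We put $H_j=\{d_j\}$ for $j<n$, and $H_n=\{c_0,c_1,\dots\}$. We put $P(c_k)=\lambda(k)$ for $k\le L-2$, and $P=0$ elsewhere. With $F_j$, $G_j$, and $V$ empty, this is a model of $\On$.

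In the cover $\hat\I_w$, the path from $(d_0,1)$ labelled $s(i)v$, if it exists, ends at $(c_{|v|},s(i)v)$. Whenever $|v|\ge L-1$, we change $P$ at this point to a value other than $i$. All the changed points have grades in $U_w$. For $|v|\le L-2$, the value is $\lambda(|v|)$, which differs from $i$ if $i+1$ divides $|v|+1$. So $(d_0,1)$ is now compliant. We apply Lemma~\ref{lem:counters}, leaving $f$ and the $H_j$ empty. The result is a model $\J_w$ of $\On$ with $(d_0,1)\in F_0$.
\qed\end{proof}

This proves the conjecture of \cite{JKW}. Together with Theorem~\ref{thm:jkw}, it shows that the worst-case role depth and DAG size for $\ALCH$ are doubly exponential, and that the worst-case length is triply exponential.

\subsection{Lower Bound with Inverse Roles}

We now ask for a binary tree whose edges are all doubled, like those of the fork. The other side of the entailment follows a depth-first tour of this tree. It descends along one copy of each edge and climbs along the other. In the cover, this tour never retraces a step, so it ends very far from where it began.

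Let $\Sigma=\{s_0,s_1,a_0,a_1,b_0,b_1,\Root,\Leaf,P_1,\dots,P_n\}$. The ontology $\On^1$ consists of $\Hn$ and
\begin{gather*}
f_a\sqsubseteq a_0,\qquad f_a\sqsubseteq a_1,\qquad f_b\sqsubseteq b_0,\qquad f_b\sqsubseteq b_1,\\
H_n\sqsubseteq\Root\sqcap R,\qquad R\sqcap\neg\Leaf\sqsubseteq\exists f_a.R\sqcap\exists f_b.R.
\end{gather*}
The ontology $\On^2$ consists of $\Tn(\{a_0,b_0\})$ and
\begin{gather}
F_n\sqsubseteq\Dn,\qquad \Dn\sqcap\Leaf\sqsubseteq\Up,\qquad \Dn\sqcap\neg\Leaf\sqsubseteq\forall a_0.\Dn, \label{w1}\\
\Up\sqsubseteq\forall a_1^-.\forall b_0.\Dn,\qquad \Up\sqsubseteq\forall b_1^-.\Up, \label{w2}\\
\Up\sqcap\Root\sqsubseteq\bot. \label{w3}
\end{gather}
We consider the instance $(\On^1\cup\On^2,H_0,F_0,\Sigma)$, which has size $O(n)$.

\begin{lemma}\label{lem:exists}
A point in $H_0$ in a model of $\On^1$ is never two-way $\Sigma$-bisimilar to a point in $F_0$ in a model of $\On^2$.
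\end{lemma}
\begin{proof}
Suppose that $d\sim e$ are such points. Let $d_n\in H_n$ be reached from $d$ by $n$ $f$-edges. The \emph{height} of a point in the first model is the greatest length of an $\{a_0,b_0\}$-path that starts there. By Lemma~\ref{lem:bounded}, $d_n$ has finite height.

\emph{Claim:} if $x\in R$ has finite height and $x\sim y\in\Dn$, then $x\sim y'$ for some $y'\in\Up$.

We use induction on the height. If $x\in\Leaf$, then $y\in\Leaf$, and we take $y'=y$. Otherwise $x$ has an $f_a$-successor $x_a\in R$ and an $f_b$-successor $x_b\in R$, both of smaller height. Some $a_0$-successor of $y$ is bisimilar to $x_a$, and it is in $\Dn$ by \eqref{w1}. The inductive hypothesis gives $y_1\in\Up$ with $x_a\sim y_1$. A path labelled $a_1^-b_0$ leads from $x_a$ to $x_b$, so one also leads from $y_1$ to some $y_2$ with $x_b\sim y_2$. By \eqref{w2}, $y_2\in\Dn$. The inductive hypothesis gives $y_3\in\Up$ with $x_b\sim y_3$. Finally, a $b_1^-$-edge leads from $x_b$ to $x$, so one leads from $y_3$ to some $y'$ with $x\sim y'$. By \eqref{w2}, $y'\in\Up$. This proves the claim.

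A path labelled $s(0)$ leads from $e$ to a point that is bisimilar to $d_n$. This point is in $F_n$, and hence in $\Dn$. By the claim, some point in $\Up$ is bisimilar to $d_n\in\Root$, which contradicts \eqref{w3}.
\qed\end{proof}

By a \emph{tree} we mean a finite ordered tree in which each node $x$ is a leaf or has two children, $x_a$ and $x_b$. A single leaf has height $0$. The \emph{tour} $u(\tau)$ of a tree $\tau$ is empty if $\tau$ is a leaf. If $\tau$ has the immediate subtrees $\tau_a$ and $\tau_b$, then
\[ u(\tau)=a_0\,u(\tau_a)\,a_1^{-1}\,b_0\,u(\tau_b)\,b_1^{-1}. \]
The letters $a_0,b_0$ occur only positively and $a_1,b_1$ only negatively, so this word is reduced. It has two letters for each edge of $\tau$. It is the bracket notation for $\tau$, and so it determines $\tau$.

\begin{lemma}\label{lem:tours}
For every tree $\tau$ of height at most $L-2$, the set $U_\tau=\{s(i)\,u(\tau)\mid 0\le i<N\}$ is critical.
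\end{lemma}
\begin{proof}
The interpretation $\I_\tau$ has the chain $d_0,\dots,d_n$ as before, with $H_j=\{d_j\}$, and $d_n$ is the root of $\tau$. The edge from $x$ to $x_a$ belongs to $f_a$, $a_0$, and $a_1$. The edge from $x$ to $x_b$ belongs to $f_b$, $b_0$, and $b_1$. The name $R$ holds at all nodes of $\tau$, $\Leaf$ at its leaves, and $\Root$ at $d_n$. A node at depth $k$ has $P=\lambda(k)$. With $F_j$, $G_j$, $V$, $\Dn$, and $\Up$ empty, this is a model of $\On^1\cup\On^2$.

We obtain $\J_\tau$ from $\hat\I_\tau$ by removing $\Root$ from the points $(d_n,g)$ with $g\in U_\tau$, and by interpreting the names of $\On^2$ outside $\Sigma$. The symbols of $\On^1$ outside $\Sigma$ remain empty, so $\On^1$ holds. The point $(d_0,1)$ is compliant by the choice of $\lambda$. So Lemma~\ref{lem:counters} lets us satisfy $\Tn(\{a_0,b_0\})$, with $F_0=\{(d_0,1)\}$ and $F_n=\{(d_n,s(i))\mid 0\le i<N\}$.

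For a node $x$, let $\tin(x)$ and $\tout(x)$ be the prefixes of $u(\tau)$ that end just before and just after the tour of the subtree at $x$. Thus $\tin(d_n)$ is empty and $\tout(d_n)=u(\tau)$. For a leaf we have $\tout(x)=\tin(x)$, and for any other node
\[ \tin(x_a)=\tin(x)\,a_0,\qquad \tin(x_b)=\tout(x_a)\,a_1^{-1}b_0,\qquad \tout(x)=\tout(x_b)\,b_1^{-1}. \]
Let $\Dn$ consist of all points $(x,s(i)\,\tin(x))$, and let $\Up$ consist of all points $(x,s(i)\,\tout(x))$. In the cover, each point has at most one successor for each $\Sigma$-role. Only copies of nodes $x_a$ have an $a_1^-$-successor, and only copies of nodes $x_b$ have a $b_1^-$-successor. So the equations above give \eqref{w1} and \eqref{w2}. The copies of $d_n$ in $\Up$ are exactly those from which we removed $\Root$, which gives \eqref{w3}.
\qed\end{proof}

\begin{theorem}\label{thm:alchi}
For every $n\ge2$, there is an $\ALCHI$ instance of size $O(n)$ that has an interpolant, such that every interpolant has role depth at least $2^{L-1}$ and length at least $2^{2^{L-3}}$. Here $L\ge2^{2^n-1}$.
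\end{theorem}
\begin{proof}
An interpolant exists by Lemmata~\ref{lem:exists} and~\ref{lem:criterion}. We apply Corollary~\ref{cor:critical} to the sets $U_\tau$, which are pairwise disjoint. The complete tree of height $L-2$ has a tour of length $2^L-4\ge2^{L-1}$. The number $t_h$ of trees of height at most $h$ satisfies $t_1=2$ and $t_{h+1}=1+t_h^2$. Hence $t_{L-2}\ge2^{2^{L-3}}$.
\qed\end{proof}

The bounds are $\exp_3(\Omega(n))$ and $\exp_4(\Omega(n))$, so they match Theorem~\ref{thm:upper}.

\begin{remark}
In Theorems~\ref{thm:alch} and~\ref{thm:alchi}, the ontology consists of a part that concerns $H_0$ and a part that concerns $F_0$. After adding $P_j\sqsubseteq P_j$ to the first part, $\Sigma$ is exactly their shared signature. So the bounds apply to Craig interpolants in the usual sense.
\end{remark}

\section{Other Logics and Explicit Definitions}
\label{sec:other}

The role inclusions served only to make two paths meet in a way that is invisible over $\Sigma$. Other constructors can have the same effect.

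\subsubsection{Nominals and Counting}
The logic $\ALCO$ extends $\ALC$ with concepts $\{o\}$ that hold at exactly one point. We keep these nominals out of $\Sigma$.

\begin{theorem}\label{thm:others}
The bounds of Theorem~\ref{thm:alch} also hold for $\ALC$ interpolants under $\ALCO$ ontologies and under $\ALCQ$ ontologies.
\end{theorem}
\begin{proof}
For $\ALCO$, replace $\Hn$ by the axioms $H_{j-1}\sqsubseteq\exists s_0.\{o_j\}\sqcap\exists s_1.(\{o_j\}\sqcap H_j)$. A point in $H_0$ again starts a chain of $n$ edges that belong to both $s_0$ and $s_1$ and end in $H_n$, which is all that Lemma~\ref{lem:bounded} uses. We interpret $o_j$ as $d_j$ in $\I_w$, and arbitrarily in $\J_w$.

For $\ALCQ$, use one role $s$ in place of both $s_0$ and $s_1$. Replace $\Hn$ by the axioms $H_{j-1}\sqsubseteq(\le1\,s.\top)\sqcap\exists s.H_j$, and replace \eqref{t1} by $F_{j-1}\sqsubseteq\exists s.(F_j\sqcap M_j^c)$ for $c\in\{0,1\}$. Suppose that $d\in H_0$ is bisimilar to $e\in F_0$. For each $i$, an $s$-path of length $n$ leads from $e$ to a point in $F_n$ with $M=i$. There is only one $s$-path of length $n$ from $d$, so all these points are bisimilar to its endpoint $d_n\in H_n$. As in Lemma~\ref{lem:bounded}, no $\{a,b\}$-path of length $L-1$ starts at $d_n$. This is a contradiction, so an interpolant exists.

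In $\I_w$, $\hat\I_w$, and $\J_w$, interpret $s$ as the union of $s_0$ and $s_1$. Then $\I_w$ and $\J_w$ are models of the new ontology, and the projection is still a bisimulation. Replacing $s_0$ and $s_1$ by $s$ in all grades gives a grading. By Lemma~\ref{lem:trace}, an interpolant has a leaf with a trace of the form $s^nwa^q$ for every $w\in\{a,b\}^{L-1}$.
\qed\end{proof}

\subsubsection{Explicit Definitions}

\begin{theorem}\label{thm:definitions}
The bounds of Theorems~\ref{thm:alch} and~\ref{thm:others} hold for explicit definitions in $\ALC$. The bound of Theorem~\ref{thm:alchi} on role depth holds for explicit definitions in $\ALCI$.
\end{theorem}
\begin{proof}
Add a fresh concept name $B$ to $\Sigma$, and add the axioms $B\sqsubseteq H_0\sqcup F_0$ and $A\equiv B\sqcap H_0$, where $A$ is fresh and not in $\Sigma$. If $E$ is an interpolant for the original instance, then $B\sqcap E$ defines $A$.

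In the cases without inverses, put $B=\{d_0\}$ in $\I_w$, and $B=\{(d_0,1)\}$ in $\hat\I_w$ and $\J_w$. No edge enters a copy of $d_0$. So the projection, restricted to the points reachable from $(d_0,1)$, is a one-way bisimulation for the new signature. A definition of $A$ holds at $d_0$ in $\I_w$, and hence at $(d_0,1)$ in $\hat\I_w$, but it fails there in $\J_w$. Lemma~\ref{lem:trace} applies as before.

For $\ALCHI$, let $\tau$ be the complete tree of height $L-2$. Let $B$ hold at $d_0$ in $\I_\tau$, and at all copies of $d_0$ in $\hat\I_\tau$ and $\J_\tau$. In the last two interpretations, attach a fresh copy of $\I_\tau$ at each point $(d_0,g)$ with $g\ne1$, identifying its $d_0$ with that point. These points are then in $H_0$. No point in $F_j$, $V$, $\Dn$, or $\Up$, and no copy of a node of $\tau$, gains a neighbour. So the extended $\J_\tau$ is a model of the new ontology, and $(d_0,1)\notin A$ there. The extended $\hat\I_\tau$ still projects onto $\I_\tau$ by a two-way bisimulation. The attached copies shorten no distances, so the two extensions agree over $\Sigma$ at distance less than $2^{L-1}$ from $(d_0,1)$. A definition must distinguish them at that point.
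\qed\end{proof}

\subsubsection{The Guarded Fragment}
In the guarded fragment GF of relational first-order logic, quantification has the form $\exists\bar y(\alpha\wedge\theta)$, where the atom $\alpha$, possibly an equality, contains all free variables of $\theta$. It lacks Craig interpolation, because a guard outside the shared signature can hide a triangle \cite{HM}. For bounded arity, the existence of interpolants is \textsc{2ExpTime}-complete \cite{JW}. We use hidden triangles in place of doubled edges.

\begin{theorem}\label{thm:gf}
For every $n\ge2$, there are GF formulae $\varphi(v)$ and $\psi(v)$ of length $O(n)$ and arity at most three, such that $\varphi\models\neg\psi$ has a Craig interpolant in GF, and every such interpolant has quantifier depth at least $2^{L-1}$ and length at least $2^{2^{L-3}}$.
\end{theorem}
\begin{proof}
Start from $\On^1$ and $\On^2$, and write $f_s$ for $f$. For $r\in\{s,a,b\}$, add a role $r_2$ to $\Sigma$ and make $f_r$ ternary. In $\On^1$, drop the role inclusions and read $\exists f_r.X$ at $v$ as
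\[ \exists y\,z\,\big(f_r(v,y,z)\wedge r_0(v,z)\wedge r_1(v,y)\wedge r_2(y,z)\wedge X(z)\big). \]
In $\On^2$, replace $\forall r_1$ by $\forall r_1.\forall r_2$, and $\forall r_1^-$ by $\forall r_2^-.\forall r_1^-$. Let $\varphi$ be the conjunction of $H_0(v)$, the standard translation of the first ontology, and tautologies that mention the $P_j$. Let $\psi$ be the conjunction of $F_0(v)$ and the translation of the second. Their shared signature is $\Sigma$.

Lemmata~\ref{lem:counters}--\ref{lem:tours} carry over if we write $r_1r_2$ for $r_1$ in every path and subdivide each $r_1$-edge of $\I_\tau$ by a fresh point. The words in $U_\tau$ stay reduced, still determine $\tau$, and get no shorter. By Lemmata~\ref{lem:exists} and~\ref{lem:criterion}, there is an interpolant in $\ALCI$, and hence in GF.

Let $\theta(v)$ be any interpolant in GF, and fix $\tau$. The disjoint union of $\I_\tau$, $\hat\I_\tau$, and $\J_\tau$ satisfies both ontologies. Replace the maximal subsentences of $\theta$ by their truth values in this union. In the resulting formula $\theta'$, every guard contains a variable that its quantifier does not bind. So $\theta'$ can be evaluated in each of the three parts separately. It holds at $d_0$ in $\I_\tau$ and fails at $(d_0,1)$ in $\J_\tau$.

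The symbols of $\Sigma$ are at most binary. In $\I_\tau$ and its cover, there are no loops, and no two $\Sigma$-edges join the same pair of points. The projection therefore preserves all atomic formulae over $\Sigma$ on a point or an edge, and it maps the edges at a point bijectively to the edges at its image. By induction on formulae, $\theta'$ holds at $(d_0,1)$ in $\hat\I_\tau$.

Assign traces to the variables of $\theta$ outside its subsentences, as follows. The variable $v$ has trace $1$. If $y$ has trace $g$, a new variable $z$ with guard $r(y,z)$, $r(z,y)$, or $y=z$ gets trace $gr$, $gr^{-1}$, or $g$, respectively. This does not depend on $\tau$. In a graded interpretation, the guards force each variable to take a value whose grade is its trace. The induction of Lemma~\ref{lem:trace} now shows that some unary atom has a variable with trace in $U_\tau$. We conclude as in Theorem~\ref{thm:alchi}.
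\qed\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We have determined the worst-case size of interpolants under $\ALCH$ and $\ALCHI$ ontologies. As with deterministic monitors, the cost has two sources: a subset construction makes traces long, and a term needs a separate leaf for each of them. Inverse roles add a third source, since a trace may have to visit a whole tree whose height is all that the subset construction controls.

\paragraph{Summary of Bounds:}
\begin{itemize}
\item For $\ALCH$, Theorem~\ref{thm:alch} matches the upper bounds of \cite{JKW} for role depth, DAG size, and length. By Theorem~\ref{thm:definitions}, the same holds for explicit definitions.
\item For $\ALC$ interpolants under $\ALCQ$ ontologies, Theorem~\ref{thm:others} matches the upper bound of \cite{JKW} on length.
\item For $\ALCHI$, Theorems~\ref{thm:upper} and~\ref{thm:alchi} give matching bounds for all three measures. The running time in Theorem~\ref{thm:upper} is therefore optimal, up to the constant in the top exponent.
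\item For $\ALCO$ and GF, Theorems~\ref{thm:others} and~\ref{thm:gf} give lower bounds only.
\end{itemize}
Table~\ref{tab:bounds} displays these results.

\begin{table}[h]\centering
\begin{tabular}{|l|c|c|c|}
\hline
input / interpolant & depth & DAG size & length\\ \hline
$\ALCH$ / $\ALC$ & tight: 2-exp & tight: 2-exp & tight: 3-exp\\ \hline
$\ALCQ$ / $\ALC$ & lower: 2-exp & lower: 2-exp & tight: 3-exp\\ \hline
$\ALCO$ / $\ALCO$ & lower: 2-exp & lower: 2-exp & lower: 3-exp\\ \hline
$\ALCHI$ / $\ALCI$ & tight: 3-exp & tight: 3-exp & tight: 4-exp\\ \hline
GF, arity three / GF & lower: 3-exp & lower: 3-exp & lower: 4-exp\\ \hline
\end{tabular}
\caption{Worst-case size of the smallest interpolant ($k$-exp means $k$-fold exponential)}
\label{tab:bounds}
\end{table}

\paragraph{Open Questions:}
We have not proved upper bounds for nominals or for GF. For GF with unbounded arity, the existence problem is one exponential harder \cite{JW}, and interpolants may be larger too. For explicit definitions in $\ALCHI$, our bounds on role depth and DAG size are tight, but the worst-case length is only known to lie between triply and quadruply exponential.

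\begin{thebibliography}{99}

\bibitem{AAFIK}
L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir, and S.~\"O. Kjartansson.
Determinizing monitors for HML with recursion. arXiv preprint, November 2016.

\bibitem{AJMOW}
A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions.
\emph{ACM Trans. Comput. Log.}, 24(4), 2023. See also arXiv:2007.02736.

\bibitem{BHLS}
F.~Baader, I.~Horrocks, C.~Lutz, and U.~Sattler.
\emph{An Introduction to Description Logic}. Cambridge University Press, 2017.

\bibitem{tCFS}
B.~ten Cate, E.~Franconi, and \.I.~Seylan.
Beth definability in expressive description logics.
\emph{J. Artif. Intell. Res.}, 48:347--414, 2013.

\bibitem{Chrobak}
M.~Chrobak. Finite automata and unary languages.
\emph{Theoretical Computer Science}, 47:149--158, 1986.

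\bibitem{Farhi}
B.~Farhi. An identity involving the least common multiple of binomial coefficients and its application.
\emph{Amer. Math. Monthly}, 116(9):836--839, 2009.

\bibitem{FHIK}
T.~French, W.~van der Hoek, P.~Iliev, and B.~Kooi.
On the succinctness of some modal logics.
\emph{Artificial Intelligence}, 197:56--85, 2013.

\bibitem{HM}
E.~Hoogland and M.~Marx. Interpolation and definability in guarded fragments.
\emph{Studia Logica}, 70(3):373--409, 2002.

\bibitem{JKW}
J.~C. Jung, J.~Ko{\l}odziejski, and F.~Wolter.
Computation of interpolants for description logic concepts in hard cases.
arXiv:2507.15689, 2025.

\bibitem{JW}
J.~C. Jung and F.~Wolter.
Living without Beth and Craig: Definitions and interpolants in the guarded and two-variable fragments.
In \emph{LICS}, 2021.

\bibitem{LW}
C.~Lutz and F.~Wolter.
Foundations for uniform interpolation and forgetting in expressive description logics.
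In \emph{IJCAI}, 2011. arXiv:1104.2825.

\bibitem{Tobies}
S.~Tobies.
\emph{Complexity Results and Practical Algorithms for Logics in Knowledge Representation}.
PhD thesis, RWTH Aachen, 2001.

\end{thebibliography}

\end{document}
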